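\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\Q}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\s}{\mathfrak s}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Stratified elastic media with arbitrary contrast]
{Homogenization of stratified elastic media\\ with arbitrary contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study linear elastodynamics in an isotropic cylinder whose shear modulus and
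density are arbitrary functions of the axial variable. Only the total mass and
the ratio of the Lam\'e coefficients are assumed to stay bounded. We give an
integral representation of all limit energies and express the effective
dynamics as an average over them. For a fixed Poisson ratio we determine
exactly which energies occur. They contain a non-local term, intermediate
between shear and bending, given by a complete Bernstein function of the plane
Lam\'e operator. Two cases of two-phase media left open by Bellieud are settled.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the vibrations of an elastic cylinder whose properties
oscillate along its axis with unrestricted contrast. When the elasticity tensor
is uniformly bounded and positive, the effective behavior of a laminate is given
by explicit averages \cite{FM,Mc,MT}. When neither the contrast nor the geometry
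is restricted, every non-negative lower semicontinuous quadratic functional
vanishing on rigid motions is a limit of elastic energies \cite{CS}. We ask what
happens if the contrast is free but the medium is stratified. Scalar equations
with degenerating stratified coefficients were studied in \cite{BP}. In
elasticity, the closest works are the following two.

Bellieud \cite{B} considers stiff layers of thickness $r_\e$, at distance at
least $\e$ from one another, separated by interlayers of shear modulus
$\mu_{0\e}$. He finds the limit in three situations (we use the numbering of the
arXiv version): $\mu_{0\e}=\mu$ and $r_\e\ll\e$ (Theorems 1 and 3);
$\e^2\ll\mu_{0\e}\ll1$ with a strongly convergent density of layers (Theorem 4);
$\mu_{0\e}=\mu_0\e^2$ with periodic layers (Theorem 5). He leaves open the case
of very stiff layers of positive volume fraction with $\mu_{0\e}=\mu$ (Remark 9),
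and the non-periodic case with $\mu_{0\e}=\mu_0\e^2$ (Remark 8). Bellieud and
Cooper \cite{BC} treat equilibrium problems with a fixed Poisson ratio, when
$\mu_\e$ and $1/\mu_\e$ are bounded in $L^1$ and their limits have no common
atom. These bounds exclude bending and very soft interlayers. Work on random
media with high contrast, such as \cite{BDG,CCV}, concerns soft inclusions in a
stiff matrix and relies on stationarity.

We remove all assumptions on the geometry and on the shear modulus. Theorem
\ref{th1} shows that, in the coordinate $\int dx_3/\mu_\e$, every sequence of
stratified energies has a subsequence converging to an energy of a definite
integral form. Theorem \ref{th2} describes exactly the set of these limits for a
fixed Poisson ratio. Theorem \ref{th3} gives the limit of the solutions of the
elastodynamic problem as an average over the limit energies seen from a typical
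point of the medium.

We then return to the medium of \cite{B}. In the first open case, for periodic or
stationary random layers, the displacement becomes vertical and satisfies
\begin{equation}\label{intro}
\bar\rho\,\partial_t^2u_3-\frac{\mu\Delta u_3+(\lambda+2\mu)\partial_3^2u_3}{1-\vartheta n}
-\dv\big(\phi(A)\nabla u_3\big)=\bar\rho f_3 .
\end{equation}
Here $\nabla,\dv,\Delta$ act on $(x_1,x_2)$, $\vartheta n$ is the volume fraction
of the layers, $\bar\rho$ is the mean density, $A$ is the plane Lam\'e operator,
and $\phi$ is given by a cell formula (Theorem \ref{th4}). For equally spaced
layers $\phi$ is linear and the last term is the usual bending term. For two
alternating spacings it is already non-local. In the second open case the limit
is an average of one-dimensional chains of membranes or plates (Theorem
\ref{th5}). We do not treat anisotropic media or unbounded ratios
$\lambda_\e/\mu_\e$. If this ratio oscillates inside the stiff regions, our
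representation holds, but we do not decide which of the represented energies are
attained.

Several of our tools are borrowed. The splitting of the energy is classical in
lamination and is used in \cite{BC}. The change of variable, and its link with
complete Bernstein functions, belong to Krein's theory of strings, see \cite{KM}.
We also use Tartar's oscillating test functions \cite{MT}, mollifiers commuting
with the gradient as in \cite{EG}, the Green function identities of Davies and
Harrell \cite{DH}, Agmon's weighted estimates \cite{Ag}, and Young measures on
local patterns in the spirit of Alberti and M\"uller \cite{AM}. The mechanism
behind $\phi$ is known to engineers as the partial interaction of layered beams
\cite{NSV}.

Section \ref{snot} fixes the notations and Section \ref{sres} contains the
results. The a priori estimates are in Section \ref{stools}, and the non-local
term is constructed in Section \ref{scell}. The theorems are proved in Section
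\ref{sproof}, except for the converse part of Theorem \ref{th2}, which occupies
the appendix.

\section{Notations}\label{snot}

Let $\Omega=\Omega'\times(0,L)$, with $\Omega'\subset\R^2$ a bounded smooth
domain. A displacement is written $u=(U,W)$, with $U=(u_1,u_2)$ and $W=u_3$, and
is regarded as a function of the axial variable with values in
$L^2(\Omega';\R^3)$. The symbols $\|\cdot\|$ and $\la\cdot,\cdot\ra$ refer to
$L^2(\Omega')$, and $H^k$ means $H^k(\Omega')$ unless another domain is shown. A
dot denotes differentiation in the variable $y$ introduced below. We set
$H=L^2(\Omega';\R^2)$, $V=H^1_0(\Omega';\R^2)$, $\|U\|_V=\|\nabla U\|$ and
$\HH=L^2(\Omega'\times\R;\R^3)$. For $0\le\nu<1$,
\[
a_\nu(U):=\int_{\Omega'}2|e(U)|^2+2\nu(\dv U)^2\,dx'
=\|U\|_V^2+(1+2\nu)\|\dv U\|^2\qquad(U\in V),
\]
where $e$ is the symmetric gradient. The associated self-adjoint operator in $H$
is $A_\nu$. A quadratic form and its bilinear form are denoted by the same
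letter. For $s>0$ we put
\[
\Phi_\tau(s):=\frac{(1+\tau)s}{s+\tau}\quad(0\le\tau<\infty),\qquad\Phi_\infty(s):=s .
\]
The functions $\int\Phi_\tau(s)\,d\pi(\tau)$, with $\pi$ a finite positive measure
on $[0,\infty]$, are the \emph{complete Bernstein functions}. The functions
$\tau\mapsto\Phi_\tau(s)$ span a dense subspace of $C[0,\infty]$, and
$\Phi_\tau(1)=1$. Hence $\pi$ is unique and the class is closed under pointwise
convergence.

Functionals $\E_\e$ on $\HH$ \emph{Mosco-converge} to $\E$ if
$\liminf\E_\e(u_\e)\ge\E(u)$ whenever $u_\e\rightharpoonup u$, and if every $u$ is
the strong limit of a recovery sequence, that is, one with
$\E_\e(u_\e)\to\E(u)$. For closed non-negative quadratic forms, not necessarily
densely defined, this is equivalent to strong convergence of the resolvents, and
so is given by a separable metric \cite{At}.

Let $\alpha_\e$ be increasing functions of open intervals, with values in
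$[0,\infty]$. After extraction, $\alpha_\e(J)$ converges in $[0,\infty]$ for every
interval $J$ with rational ends. The \emph{blow-up set} of $(\alpha_\e)$ is the
closed set of points $y$ such that the limit is infinite for all such $J\ni y$.
If the $\alpha_\e$ are measures, we extract further so that they converge vaguely
off this set. The letter $C$ denotes constants that may change from line to line.

\section{Setting of the problem and results}\label{sres}

Let $\lambda_\e,\mu_\e,\rho_\e$ be measurable functions of $x_3$. For each fixed
$\e$, the functions $\mu_\e$ and $\rho_\e$ are bounded above and below by positive
constants. The only hypotheses uniform in $\e$ are
\begin{equation}\label{hyp}
0\le\lambda_\e\le\Lambda\mu_\e,\qquad\sup_\e\int_0^L\rho_\e\,dx_3<\infty .
\end{equation}
With $\sigma_\e(u)=\lambda_\e\operatorname{tr}e(u)\,\mathrm{Id}+2\mu_\e e(u)$, we
consider
\begin{equation}\label{Pe}
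(\mathcal P_\e):\ \left\{\begin{aligned}
&\rho_\e\partial_t^2u_\e-\mathbf{div}\,\sigma_\e(u_\e)=\rho_\e f\quad\text{in }\Omega\times(0,\infty),\\
&u_\e=0\ \text{ on }\partial\Omega,\qquad u_\e(0)=u^0,\quad\partial_tu_\e(0)=u^1 .
\end{aligned}\right.
\end{equation}
The data $u^0,u^1,f$ are bounded and continuous up to the boundary, and $u_\e$ is
the solution given by the spectral theorem in $L^2(\Omega,\rho_\e dx)$.

Given an origin $x_3^0$ and a scale $\ell>0$, we introduce the variable
\begin{equation}\label{y}
y=\frac1\ell\int_{x_3^0}^{x_3}\frac{ds}{\mu_\e(s)} .
\end{equation}
It ranges over an interval $I$. Let $x_3=X(y)$ be the inverse map, extended by
constants outside $I$. Set $\xi=\dot X=\ell\mu_\e$,
$\nu=\lambda_\e/(\lambda_\e+2\mu_\e)$ and $q=2/(1-\nu)$, and let $\varrho$ be the
image of $\ell\rho_\e dx_3$ under \eqref{y}. Completing the square in $e_{33}$
gives $\ell\int_\Omega\sigma_\e(u):e(u)\,dx=\E(u)$, where
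\begin{equation}\label{E}
\E(u):=\int_I\xi^2a_\nu(U)+\|\dot U+\xi\nabla W\|^2+q\|\dot W+\nu\xi\dv U\|^2\,dy .
\end{equation}
The three terms are the membrane, shear and normal energies. Also
$\ell\int_\Omega\rho_\e|u|^2dx=\int\|u\|^2d\varrho$.

We call \emph{laminate} any triple $(I,\xi,\nu)$, where $I$ is a bounded open
interval, $\xi$ is bounded above and below by positive constants on $I$, and
$0\le\nu\le\Lambda/(\Lambda+2)$. Its thickness is $\int_I\xi\,dy$. We extend
$\xi,\nu,u$ by zero, and set $\E=+\infty$ on
$\HH\setminus H^1_0(\Omega'\times I;\R^3)$.

\subsection{Limit energies}

Let $(I_\e,\xi_\e,\nu_\e)$ be laminates of bounded thickness, with energies
$\E_\e$. For an open interval $J$, put
\begin{equation}\label{mbeta}
m_\e(J):=\int_J\xi_\e^2\,dy,\qquad
\beta_\e(J):=\min_{\chi\in H^1(J)}\int_J\xi_\e^2\chi^2+(\dot\chi+\xi_\e)^2\,dy ,
\end{equation}
both being $+\infty$ if $\bar J\not\subset I_\e$. Let $F$ and $K$ be the blow-up
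sets of $(m_\e)$ and $(\beta_\e)$, and let $O:=\R\setminus K$. Since
$\beta_\e\le m_\e$, we have $K\subset F$. After extraction,
\begin{equation}\label{data}
\begin{gathered}
\xi_\e\to\xi,\quad\nu_\e\xi_\e\to\zeta\ \text{ vaguely on }O,\qquad
1/q_\e\to1/q\ \text{ weakly* in }L^\infty(\R),\\
\xi_\e^2\,dy\to m,\quad\nu_\e\xi_\e^2\,dy\to\bar\nu\,m\ \text{ vaguely on }\R\setminus F .
\end{gathered}
\end{equation}
We shall see that $\xi,\zeta\in L^1(O)$. The limit energy has the form
\begin{equation}\label{E0}
\E_0(u):=\int_{\R\setminus F}\!a_{\bar\nu}(U)\,dm
+\int_O\|\dot U+\xi\nabla W\|^2+q\|\dot W+\zeta\dv U\|^2\,dy+D(\nabla W),
\end{equation}
with an additional term $D$ described below. It is defined on the space $\C$ of
fields $u$ that are continuous from $\R$ into every $H^k$, have compact support in
$\Omega'\times O$, satisfy $U=0$ on $F$, and make \eqref{E0} finite.

\begin{theorem}\label{th1}
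There exist a subsequence, a Radon measure $\gamma$ on $O$ carried by $F$, and a
measurable family of quadratic forms $0\le d_y\le\|\cdot\|_V^2$ on $V$ with the
following property. If
\begin{equation}\label{D}
D(G):=\int_Od_y(G(y))\,d\gamma(y)\qquad(G\in C_c(O;V)),
\end{equation}
then $\E_0$ is closable in $\HH$ and $\E_\e$ Mosco-converges to its closure.
\end{theorem}

The term $D$ is computed from a one-dimensional problem, see \eqref{defD}. It has
a simple structure when the Poisson ratio has a limit in the stiff regions, that
is, when there are sets $\Sigma_\e$ and a constant $\nu_*$ such that
\begin{equation}\label{Hnu}
\sup\nolimits_{\Sigma_\e}|\nu_\e-\nu_*|\to0,\qquad\xi_\e\le C\ \text{ outside }\Sigma_\e .
\end{equation}
We say that $(K,F,\xi,m,\Pi)$ is \emph{admissible} if
\begin{itemize}
\item $K\subset F$ are closed subsets of $\R$, and $0\le\xi\in L^1(O)$, where $O=\R\setminus K$;
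\item $m$ is a Radon measure on $\R\setminus F$ with $m\ge\xi^2dy$;
\item $\Pi$ is a positive Radon measure on $O\times[0,\infty]$ carried by $F\times[0,\infty]$;
\item some $\chi\in C(O)$ vanishes on $F\cap O$ and satisfies
\begin{equation}\label{star}
\int_{J\setminus F}\chi^2dm+\int_J(\dot\chi+\xi)^2dy<\infty\quad\text{for every compact }J\subset O .
\end{equation}
\end{itemize}

\begin{theorem}\label{th2}
(i) Under \eqref{Hnu}, with $A=A_{\nu_*}$, there is a measure $\Pi$ such that
$(K,F,\xi,m,\Pi)$ is admissible and
\begin{equation}\label{DPi}
D(G)=\int_{O\times[0,\infty]}\la\Phi_\tau(A)G(y),G(y)\ra\,d\Pi(y,\tau).
\end{equation}
(ii) Conversely, every admissible quintuple is obtained from some sequence of
laminates of bounded thickness with $\nu_\e\equiv\nu_*$.
\end{theorem}

\begin{remark}
For $\nu_\e\equiv\nu_*$ we have $\bar\nu=\nu_*$, $\zeta=\nu_*\xi$ and
$q=2/(1-\nu_*)$. Thus Theorem \ref{th2} gives the exact set of Mosco limits. The
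value $\tau=0$ contributes a shear energy $\|\nabla W\|^2$, and $\tau=\infty$
contributes a bending energy $2(1+\nu_*)\|\Delta W\|^2$. All the operators
$-\dv A^\alpha\nabla$, $0<\alpha<1$, occur as well, since $s^\alpha$ is a complete
Bernstein function. Under the $L^1$ bounds of \cite{BC} one has $D=0$, and common
atoms need not be excluded: they are unfolded by the variable $y$.
\end{remark}

\subsection{Effective dynamics}

The natural scale at the point $x_3$ is the number $g_\e(x_3)$ defined by
\begin{equation}\label{g}
\frac1{g_\e(x_3)}:=\min\Big\{\int_0^L\mu_\e|N'|^2+\rho_\e N^2:\ N\in H^1(0,L),\ N(x_3)=1\Big\}.
\end{equation}
Fix continuous functions $\ell_\e$ with $C^{-1}g_\e\le\ell_\e\le Cg_\e$. Using
\eqref{y} with origin $x_3$ and scale $\ell_\e(x_3)$, we obtain the medium seen
from $x_3$:
\[
\s_\e(x_3):=(x_3,X,\varrho,\E).
\]
Let $\mathfrak S$ be the closure of the set of all quadruples given by \eqref{y},
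for convergence of $x_3$, convergence of $X$ in $L^1_{loc}$, vague convergence of
$\varrho$ and Mosco convergence of $\E$. By Theorem \ref{th1}, the energy of every
$\s\in\mathfrak S$ is the closure of a form \eqref{E0}. Moreover $\mathfrak S$ is
a Polish space, in which a set is relatively compact if its measures $\varrho$ are
locally bounded.

We shall see that fields of finite energy are continuous in $y$ and vanish at the
jumps of $X$. For $\s\in\mathfrak S$, $h\in C(\bar\Omega;\R^3)$, $p>0$ and
$R\ge1$, let $v^R_\s$ be the minimizer of
\begin{equation}\label{loc}
\E(v)+\int\big(p^2\|v(y)\|^2-2\la h(\cdot,X(y)),v(y)\ra\big)\,d\varrho(y)
\end{equation}
among the fields vanishing for $|y|\ge R$. Finally, let $w_\e(x_3)$ be weights with
$0\le w_\e\le C\rho_\e$, for instance the density of the medium or of one phase.
Let $P_\e$ be the image of $w_\e dx_3$ under $\s_\e$.

\begin{theorem}\label{th3}
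Assume \eqref{hyp}. The measures $P_\e$ are tight. Suppose, after extraction, that
they converge narrowly to $P$. Then, as $R\to\infty$, $v^R_\s(0)$ converges in
$L^2(P;L^2(\Omega';\R^3))$ to a limit $v_\s[h,p]$. For all data and all $T>0$,
$w_\e u_\e$ converges weakly* in $L^\infty(0,T;\mathcal M(\bar\Omega;\R^3))$ to the
field $v$ whose Laplace transform in time is given by
\begin{equation}\label{eff}
\int_{\bar\Omega}\varphi\cdot d\hat v(p)=
\int_{\mathfrak S}\big\la v_\s[\hat f(p)+pu^0+u^1,\,p],\ \varphi(\cdot,x_3)\big\ra\,dP(\s)
\end{equation}
for all $p>0$ and $\varphi\in C(\bar\Omega;\R^3)$.
\end{theorem}

\subsection{Two-phase media with interlayers of order 1}

We now consider the medium of \cite{B}. The layers have thickness
$r_\e\le c_0\e$, with $c_0<1$. Their centers $\omega_\e^j$ are at distance at least
$\e$ from one another and $\e/2$ from $\{0,L\}$, and are otherwise arbitrary. The
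triple $(\lambda_\e,\mu_\e,\rho_\e)$ equals
$(\lambda_{1\e},\mu_{1\e},\bar\rho_1\e/r_\e)$ in the layers and
$(\lambda_{0\e},\mu_{0\e},\rho)$ elsewhere, with $\mu_{0\e}\ll\mu_{1\e}$. After
extraction,
\begin{gather*}
\frac{\lambda_{1\e}}{\mu_{1\e}}\to l,\qquad\frac{r_\e}\e\to\vartheta,\qquad
k_\e:=\frac{r_\e\mu_{1\e}}\e\to k,\qquad\kappa_\e:=\frac{r_\e^3\mu_{1\e}}\e\to\kappa,\\
n_\e:=\e\sum\nolimits_j\delta_{\omega_\e^j}\to n\,dx_3,
\end{gather*}
where $k,\kappa\in[0,\infty]$. We set $\nu_*=l/(l+2)$, $a=a_{\nu_*}$,
$A=A_{\nu_*}$ and $\bar\rho=\rho(1-\vartheta n)+\bar\rho_1n$.

In this subsection $(\lambda_{0\e},\mu_{0\e})=(\lambda,\mu)$ is fixed, with stress
$\sigma$, and all objects are expressed in the variable $x_3$. Let $F$ and $K$ be
the blow-up sets of $(k_\e n_\e)$ and $(\kappa_\e n_\e)$, to which we add
$\R\setminus(0,L)$. Let $m_1$ and $b$ be the limits of these measures off $F$ and
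$K$, respectively.

\begin{theorem}\label{th4}
Up to a subsequence, $u_\e$ converges weakly* in $L^\infty(0,T;L^2(\Omega;\R^3))$
to the solution of the wave equation with density $\bar\rho$ and with energy the
closure of
\begin{equation}\label{E4}
\int_\Omega\frac{\sigma(u):e(u)}{1-\vartheta n}\,dx+\int_{\R\setminus F}a(U)\,dm_1
+\int\la\Phi_\tau(A)\nabla W,\nabla W\ra\,d\Pi,\qquad u\in\C .
\end{equation}
The data are projected, in $L^2(\bar\rho\,dx)$, onto the closure of $\C$.

(i) If $\vartheta=0$, then $\Pi=\frac1{12}\,b\otimes\delta_\infty$.

(ii) Let $\vartheta>0$ and $\kappa<\infty$. Let the centers be the points
$\e\omega_j\in(\e,L-\e)$, where $\omega_0=0$ and the gaps
$d_j=\omega_{j+1}-\omega_j\ge1$ form a stationary ergodic sequence of mean $1/n$.
Then, almost surely, the whole sequence converges, $U=0$, and \eqref{intro} holds
with
\begin{equation}\label{phi}
\phi(s)=\frac{n\kappa s}{12}-\frac\mu{1-\vartheta n}
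+n\inf_z\mathbb E\Big[\frac{\kappa s}{\vartheta^2}z_0^2
+\mu\frac{(z_1-z_0+d_0)^2}{d_0-\vartheta}\Big].
\end{equation}
The infimum is over square integrable sequences $(z_j)$ that are stationary
functions of the gaps. If $\kappa=0$, then $\phi=0$.
\end{theorem}

\begin{remark}
Equal gaps give $\phi(s)=n\kappa s/12$, hence the bending term
$\frac{n\kappa}3\frac{l+1}{l+2}\Delta^2u_3$. If $\kappa>0$ and the gaps are
alternately $1$ and $3$, then $z_1=-z_0$ at the minimum, and \eqref{phi} becomes
\[
\phi(s)=\frac{\kappa s}{24}
+\frac{\mu\vartheta^2}{2(1-\vartheta)(2-\vartheta)(3-\vartheta)}\,\frac s{s+\tau},\qquad
\tau=\frac{4\mu\vartheta^2(2-\vartheta)}{\kappa(1-\vartheta)(3-\vartheta)} .
\]
So, for $\vartheta>0$, the limit is in general non-local and is not determined by
$(n,\vartheta,k,\kappa)$.
\end{remark}

\begin{remark}
For $k<\infty$ we recover Theorem 1 of \cite{B}. For $k=\infty$ the set $F$
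contains $\supp n$ and may be larger. Two layers near $x_3=L/2$ with
$r_\e\mu_{1\e}\to\infty$ give $n=0$, and yet force $U=0$ on that plane. The
constraint $nU=0$ in the arXiv version of that theorem must therefore be replaced,
in general, by $U=0$ on $F$.
\end{remark}

\subsection{Two-phase media with soft interlayers}

Assume that $h_\e:=\sqrt{\mu_{0\e}}\to0$, $\e=O(h_\e)$ and
$\lambda_{0\e}/\mu_{0\e}\to l_0$. For an origin $x_3$, let $y_j$ be the coordinates
\eqref{y} of the centers with $\ell=1/h_\e$, and let
$N_\e(x_3):=\frac\e{h_\e}\sum_j\delta_{y_j}$.

\begin{theorem}\label{th5}
Theorem \ref{th3} applies with $\ell_\e=1/h_\e$. Let $x_3^\e\to x_3\in(0,L)$.
Suppose that $N_\e=N_\e(x_3^\e)$ converges to $N$, and that $k_\e N_\e$ and
$\kappa_\e N_\e$ converge to $m$ and $b$ off their blow-up sets $F$ and $K$. Then
$\s_\e(x_3^\e)$ converges to the element with $X\equiv x_3$,
$\varrho=\rho\,dy+\bar\rho_1N$ and
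\begin{equation}\label{E5}
\E_0(u)=\int\|\dot U\|^2+(l_0+2)\|\dot W\|^2dy+\int_{\R\setminus F}\!a(U)\,dm
+\frac13\frac{l+1}{l+2}\int\|\Delta W\|^2db .
\end{equation}

(i) Let $(\lambda_{0\e},\mu_{0\e})=\e^2(\lambda_0,\mu_0)$ and
$\Gamma_\e(x_3):=\{\sqrt{\mu_0}\,y_j\}$. Let $Q$ be a limit of the images of
$w_\e dx_3$ under $x_3\mapsto(x_3,\Gamma_\e(x_3))$. Then \eqref{eff} holds with $Q$
in place of $P$. The problem \eqref{loc} attached to $(x_3,\Gamma)$ is the Laplace
transform of the following system in the variable $z=\sqrt{\mu_0}\,y$, with data
frozen at $x_3$:
\begin{equation}\label{chain}
\left\{\begin{aligned}
&\rho\,\partial_t^2u-\operatorname{diag}(\mu_0,\mu_0,\lambda_0+2\mu_0)\,\partial_z^2u=\rho f
&&\text{off }\Gamma,\\
&\bar\rho_1\partial_t^2U+kAU-\mu_0[\partial_zU]=\bar\rho_1(f_1,f_2)&&\text{on }\Gamma,\\
&\bar\rho_1\partial_t^2W+\tfrac\kappa3\tfrac{l+1}{l+2}\Delta^2W
-(\lambda_0+2\mu_0)[\partial_zW]=\bar\rho_1f_3&&\text{on }\Gamma .
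\end{aligned}\right.
\end{equation}
Brackets denote jumps, $\Delta^2$ carries clamped boundary conditions, and an
infinite coefficient means that the corresponding unknown vanishes on $\Gamma$.

(ii) Let $\e\ll h_\e$, and let $k<\infty$ or $n>0$ a.e. Assume that for every $R>0$
\begin{equation}\label{aver}
\frac{n_\e\big((x_3-Rh_\e,x_3+Rh_\e)\big)}{2Rh_\e}\to n(x_3)\quad\text{in }L^1(0,L).
\end{equation}
Then the weak limit of $u_\e$ solves, with the same conventions,
\[
\bar\rho\,\partial_t^2U+nkAU=\bar\rho\,(f_1,f_2),\qquad
\bar\rho\,\partial_t^2W+\tfrac{n\kappa}3\tfrac{l+1}{l+2}\Delta^2W=\bar\rho f_3 .
\]
\end{theorem}

\begin{remark}
For periodic layers, \eqref{chain} is the system of \cite[Theorem 5]{B} for fields
independent of the horizontal fast variables. Condition \eqref{aver} is weaker than
the strong convergence required in \cite[Theorem 4]{B}. Suppose that the centers are
the points of $\e\Xi\cap(\e,L-\e)$, with $\Xi$ a stationary ergodic point process
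with gaps at least $1$. Birkhoff's theorem then gives, almost surely and for the
whole sequence, both \eqref{aver} and the convergence to $Q$ in (i). For $w_\e=1$,
$Q$ is the product of $dx_3$ and of the law of the configuration obtained from $\Xi$
by collapsing each layer, of thickness $\vartheta$, to a point.
\end{remark}

\section{A priori estimates and other analysis tools}\label{stools}

\subsection{Estimates valid for every laminate}

For $0<\eta<1/2$, let $\Theta_\eta(N)$ be $0$ for $N\le\eta^2$, $1$ for $N\ge\eta$,
and affine in $\log N$ in between.

\begin{lemma}\label{lnorm}
Let $\E(u)<\infty$, let $N(y)=\|u(y)\|$, and let $\mathfrak e(y)$ be the integrand in
\eqref{E}. With constants independent of the laminate:

(i) $|\dot N|+\|\dot W\|\le C\mathfrak e^{1/2}$;

(ii) if $\E(u)+\|u\|_\HH^2\le M$ and $|y-y'|\le1$, then
$\|u(y)-u(y')\|_{H^{-1}}\le C_M|y-y'|^{1/4}$;

(iii) $\E(\Theta_\eta(N)u)\le(1+C/|\log\eta|)\,\E(u)$.
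\end{lemma}

\begin{proof}
Since $\xi\|\dv U\|\le\mathfrak e^{1/2}$, we have $\|\dot W\|\le C\mathfrak e^{1/2}$.
Integration by parts in $x'$ gives
\[
\tfrac12\tfrac d{dy}\|U\|^2=\la U,\dot U+\xi\nabla W\ra+\la\xi\dv U,W\ra ,
\]
so that $|\frac d{dy}\|U\|^2|\le CN\mathfrak e^{1/2}$. This proves (i), and shows that
$N\le C_M$ in (ii). Let $J=[y,y']$. If $\int_J\xi\le|J|^{1/4}$, then (ii) follows from
$\dot U=(\dot U+\xi\nabla W)-\xi\nabla W$. Otherwise $\int_J\xi^2\ge|J|^{-1/2}$, so
$\min_J\|U\|^2\le C_M|J|^{1/2}$. The oscillation of $\|U\|^2$ on $J$ obeys the same
bound, and (ii) follows again. Finally, for $0\le\theta(y)\le1$,
$\E(\theta u)^{1/2}\le\E(u)^{1/2}+C(\int\dot\theta^2N^2)^{1/2}$. For
$\theta=\Theta_\eta(N)$ we have $|\dot\theta|N\le|\dot N|/|\log\eta|$, which gives (iii).
\end{proof}

\begin{lemma}\label{lsmooth}
For small $\delta>0$ there are linear operators $S_\delta$, acting in $x'$ on scalar
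and on plane vector fields, with the following properties. They map $L^2(\Omega')$
continuously into every $H^k$, with values supported in a compact subset of $\Omega'$.
They tend strongly to the identity in $L^2$ and in $H^1_0$, and
$\nabla S_\delta W=S_\delta\nabla W$ for $W\in H^1_0$. They multiply $\|U\|^2$,
$a_\nu(U)$, and the energy $\E(u)$ of any laminate by at most $1+C\delta$.
\end{lemma}

\begin{proof}
Extend the outer normal of $\Omega'$ to a field $\mathbf n\in C_c^\infty(\R^2;\R^2)$,
and put $T=\mathrm{id}+\delta\mathbf n$. For small $\delta$, $T$ is a diffeomorphism and
$T^{-1}(\overline{\Omega'})$ is a compact subset of $\Omega'$. Extend fields by zero and
set
\[
S_\delta W=\varsigma*(W\circ T),\qquad S_\delta U=\varsigma*\big((DT)^{\!\top}U\circ T\big),
\]
where $\varsigma\ge0$ is a mollifier of radius less than $\delta$ and less than
$\operatorname{dist}(T^{-1}(\overline{\Omega'}),\partial\Omega')$. The commutation is the
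chain rule. Convolution decreases each term of \eqref{E}. The Jacobian of $T$ is
$1+O(\delta)$, and the gradient of $(DT)^{\!\top}U\circ T$ differs from
$(\nabla U)\circ T$ by $O(\delta)\|U\|_V$ in $L^2$. In the normal energy this error is
multiplied by $\xi$, so it is controlled by the membrane energy. The bounds follow, and
the convergence follows from them by density of smooth fields.
\end{proof}

\begin{corollary}\label{cor}
Let $u_\e\rightharpoonup u$ in $\HH$, with $\E_\e(u_\e)$ bounded. Then, locally uniformly
in $y$, $u_\e(y)\rightharpoonup u(y)$ in $L^2(\Omega')$ and
$S_\delta u_\e(y)\to S_\delta u(y)$ in every $H^k$. If $u_\e\to u$ in $\HH$, then
$u_\e(y)\to u(y)$ in $L^2(\Omega')$ locally uniformly.
\end{corollary}

\begin{proof}
The first assertion follows from Lemma \ref{lnorm} and Ascoli's theorem, and the second
from the compactness of $S_\delta$. For the third, Lemma \ref{lnorm}(i) gives
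$\sup_y\|u_\e-S_\delta u_\e\|^2\le C\|u_\e-S_\delta u_\e\|_\HH$. The right side tends to
$C\|u-S_\delta u\|_\HH$, which is small for small $\delta$.
\end{proof}

\subsection{A scalar problem}

We use the setting of \eqref{mbeta} and \eqref{data}.

\begin{lemma}\label{lscalar}
(i) Let $B\subset O$ be compact and let $E=V$ or $E=\R$. For small $\e$ there are linear
operators $R_\e$ such that, for every $G\in C(\R;E)$ supported in $B$, the function
$Z=R_\e G$ is supported in a fixed compact subset of $O$ and
\[
\sup\|Z\|_E^2+\int\xi_\e^2\|Z\|_E^2+\|\dot Z+\xi_\e G\|_E^2\,dy\le C_B\sup\|G\|_E^2 .
\]

(ii) Let $\bar J\subset I_\e$. If there are real functions $z_\e$ and $G_\e\ge c>0$ such
that $\int_J\xi_\e^2z_\e^2+(\dot z_\e+\xi_\e G_\e)^2$ is bounded, then $\beta_\e(J)$ is
bounded.

(iii) The primitives of $\xi_\e$ are equicontinuous on compact subsets of $O$. Moreover
$\xi,\zeta\in L^1(O)$, $\xi^2dy\le m$ off $F$, and \eqref{star} holds.
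\end{lemma}

\begin{proof}
Let $Z$ minimize $\int_J\xi_\e^2\|Z\|_E^2+\|\dot Z+\xi_\e G\|_E^2$ with free ends, and let
$\mathfrak m$ be the minimum. The stress $\sigma=\dot Z+\xi_\e G$ satisfies
$\dot\sigma=\xi_\e^2Z$ and vanishes on $\partial J$. Hence
$\mathfrak m=\int_J\xi_\e(\sigma,G)_E$. For real functions $z,G'$, integration by parts
gives
\begin{equation}\label{dual}
\begin{aligned}
\int_J\xi_\e G'\|\sigma\|_E&=\int_J(\dot z+\xi_\e G')\|\sigma\|_E+z\tfrac d{dy}\|\sigma\|_E\\
&\le\mathfrak m^{1/2}\Big(\int_J\xi_\e^2z^2+(\dot z+\xi_\e G')^2\Big)^{1/2}.
\end{aligned}
\end{equation}
Taking $G=1$, $G'=G_\e$ and $z=z_\e$ proves (ii). Taking $G'=1$ gives
$\mathfrak m\le\beta_\e(J)\sup\|G\|_E^2$. Since $\int_J\xi_\e^2Z=0$, we also have
$\sup\|Z\|_E\le(|J|\mathfrak m)^{1/2}+\sup\|G\|_E\int_J\xi_\e$. Cover $B$ by finitely many
intervals $J_i$ with $\beta_\e(J_i)$ bounded, and take a subordinate partition of unity
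$(\theta_i)$. If $Z_i$ is the minimizer on $J_i$, then $R_\e G=\sum\theta_iZ_i$
satisfies (i).

Now let $\chi_\e$ be the minimizer for $G=1$ on an interval $J$ with $\beta_\e(J)$
bounded. It is uniformly bounded, and
$\frac d{dy}(\chi_\e|\chi_\e|)=2|\chi_\e|(\sigma-\xi_\e)$ is bounded in $L^2(J)$. So
$(\chi_\e)$ is equicontinuous, and so are the primitives of $\xi_\e=\sigma-\dot\chi_\e$. A
uniform limit $\chi$ vanishes on $F$, belongs to $L^2(m)$, and satisfies
$\dot\chi+\xi\in L^2(J)$. Being continuous and of bounded variation, it satisfies
$|\dot\chi|(\{\chi=0\})=0$. Hence $\xi$ is absolutely continuous on $F\cap J$. Off $F$,
$\xi_\e$ is locally bounded in $L^2$, and $\xi^2dy\le m$ by weak lower semicontinuity.
Since $0\le\zeta\le\xi$, both are in $L^1(O)$. A partition of unity gives \eqref{star}.
\end{proof}

\subsection{Localization}

For $h\in C(\bar\Omega;\R^3)$ and $p>0$, let $v_\e\in H^1_0(\Omega;\R^3)$ solve
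$p^2\rho_\e v_\e-\mathbf{div}\,\sigma_\e(v_\e)=\rho_\e h$.

\begin{lemma}\label{lloc}
There are $\alpha,C>0$, independent of $\e$ and $h$, such that for $R\ge1$ and $M>0$
\begin{gather}
\int_0^L\|v_\e(x_3)-v^R_{\s_\e(x_3)}(0)\|^2\rho_\e\,dx_3
\le CR^{-2\alpha}\int_\Omega\rho_\e|h|^2dx,\label{loc1}\\
\int_{B_{R,M}}\rho_\e\,dx_3\le\frac{CR}M\int_0^L\rho_\e\,dx_3 ,\label{loc2}
\end{gather}
where $B_{R,M}$ is the set of $x_3$ such that the measure $\varrho$ of $\s_\e(x_3)$
satisfies $\varrho([-R,R])>M$.
\end{lemma}

\begin{proof}
We use \eqref{y} with a fixed origin and $\ell=1$, drop the index $\e$, and identify
$\varrho$ with its density. Let $\phi_\pm>0$ solve $\ddot\phi=\varrho\phi$, be constant
near $\mp\infty$, and have Wronskian $1$. Then $g:=\phi_+\phi_-$ coincides on $I$ with
\eqref{g}, and as in \cite{DH}
\begin{equation}\label{DH}
|\dot g|\le1,\qquad\varrho\,g=\frac{\ddot g}2+\frac{1-\dot g^2}{4g}.
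\end{equation}
Expanding $\int(\dot N-\frac{\dot g}{2g}N)^2\ge0$ gives
$\int N^2/(4g^2)\le\int\dot N^2+\varrho N^2$ for compactly supported $N$. Put
$\Q(u)=\E(u)+p^2\int\|u\|^2d\varrho$. By Lemma \ref{lnorm}(i) and \eqref{g},
\begin{equation}\label{hardy}
\int\frac{\|u\|^2}{g^2}\,dy+\sup_y\frac{\|u(y)\|^2}{g(y)}\le C\Q(u).
\end{equation}
For a Lipschitz function $\theta(y)$ we have the identity
\begin{equation}\label{ims}
\Q(\theta u)=\Q(u,\theta^2u)+\int\dot\theta^2(\|U\|^2+q\|W\|^2)\,dy .
\end{equation}

Fix $y_0\in I$. Let $d(y_0,y)=|\int_{y_0}^ydy'/g|$, $\theta=e^{-\alpha d(y_0,\cdot)}$ and
$H(y_0)=\int\theta^2\|h\|^2d\varrho$. Let $v^R$ be the solution in the window
$|y-y_0|<R\ell_\e(y_0)$. For small $\alpha$, \eqref{hardy} allows us to absorb the last
term of \eqref{ims}. Testing the equations of $v$ and $v^R$ then gives
$\Q(\theta v)+\Q(\theta v^R)\le CH(y_0)$.

Since $|\dot g|\le1$, the window contains the set $\{d(y_0,\cdot)<\Delta\}$, with
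$\Delta=\log(1+R/C)$. Let $z=v-v^R$ and $\psi=(\theta^2-e^{-2\alpha\Delta})_+$. Then
$\Q(z,\psi^2z)=0$ and $|\dot\psi|\le2\alpha(\psi+e^{-\alpha\Delta}\theta)/g$. By
\eqref{ims} and \eqref{hardy},
\[
\Q(\psi z)\le C\alpha^2\big(\Q(\psi z)+e^{-2\alpha\Delta}\Q(\theta z)\big).
\]
For small $\alpha$ this yields $\|z(y_0)\|^2\le CR^{-2\alpha}g(y_0)H(y_0)$. By \eqref{DH},
$\int_Jg\,d\varrho\le5/4$ on every interval $J$ of $d$-length $1$. Hence
$\int g(y_0)e^{-2\alpha d(y_0,y)}d\varrho(y_0)\le C$ for all $y$, and \eqref{loc1} follows
from Fubini's theorem.

For \eqref{loc2} we may assume $\ell_\e=g$. The minimizer in \eqref{g} is at least $1/2$
within distance $g(y)/4$ of $y$, so
\begin{equation}\label{small}
\varrho([y-g(y)/4,\,y+g(y)/4])\le4/g(y).
\end{equation}
Let $J_y=[y-Rg(y),y+Rg(y)]$ and $B=\{y\in I:\ g(y)\varrho(J_y)>M\}$. Choose $y_1\in B$ with
$g(y_1)\le2\inf_Bg$. Remove from $B$ the set $B_1$ of points $y$ such that $J_y$ meets
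$J_{y_1}$, and repeat. The intervals $J_{y_i}$ are disjoint, so the process stops. For
$j\ge0$, the points of $B_i$ with $2^{j-1}\le g(y)/g(y_i)<2^j$ lie within distance
$2^{j+1}Rg(y_i)$ of $y_i$. They are therefore covered by $CR$ intervals of the type
\eqref{small}, each of mass at most $C2^{-j}/g(y_i)$. Summing over $j$, we get
$\varrho(B_i)\le CR/g(y_i)\le CR\,\varrho(J_{y_i})/M$. Summing over $i$ gives \eqref{loc2}.
\end{proof}

\section{Asymptotic behavior of the membrane and shear energies}\label{scell}

Fix $\nu_*$, equal to the constant of \eqref{Hnu} when that condition holds. For
$G\in C_c(O;V)$, define
\begin{align*}
\F_\e(U;G)&:=\int\xi_\e^2a_{\nu_\e}(U)+a_{\nu_*}(U)+\|\dot U+\xi_\e G\|^2\,dy,\\
\F(U;G)&:=\int_{\R\setminus F}a_{\bar\nu}(U)\,dm+\int a_{\nu_*}(U)+\|\dot U+\xi G\|^2\,dy .
\end{align*}
The first is defined on $L^2(I_\e;V)\cap H^1_0(I_\e;H)$. The second is defined for
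$U\in C(\R;H)$ vanishing on $F$. Both are $+\infty$ otherwise. The auxiliary term
$a_{\nu_*}(U)$ only serves to provide compactness. By Lemma \ref{lscalar}(i),
\[
M_\e(G):=\min\F_\e(\cdot\,;G)\le C_B\sup\|G\|_V^2\qquad\text{if }\supp G\subset B .
\]
By separability, these quadratic forms converge for all $G$ along a subsequence. We set
\begin{equation}\label{defD}
D(G):=\lim M_\e(G)-\min\F(\cdot\,;G).
\end{equation}

\begin{proposition}\label{pcell}
The functionals $\F_\e(\cdot\,;G)$ $\Gamma$-converge to $\F(\cdot\,;G)+D(G)$ for locally
uniform convergence in $H$. If $U$ has compact support in $O$, it has a recovery sequence
supported in a fixed compact subset of $O$. The form $D$ has the representation \eqref{D}.
\end{proposition}

\begin{proof}
\emph{Step 1: compactness.} Suppose that $\F_\e(U_\e;G)$ is bounded. Then $U_\e$ is bounded
in $L^2(\R;V)$, and it is equicontinuous in $H$ by Lemma \ref{lscalar}(iii). So a subsequence
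converges locally uniformly in $H$ to some $U$. If $J$ is an open interval meeting $F$, then
$\min_{\bar J}\|U_\e\|\to0$, so $U=0$ on $F$. Moreover
$\dot U_\e+\xi_\e G\rightharpoonup\dot U+\xi G$ in $L^2(\R;H)$. The functionals $a_0(U)$ and
$\|\dv U\|^2$ are non-negative and lower semicontinuous, the latter on sets bounded in $V$,
and each $a_\nu$ is a supremum of affine functions $2a_\nu(\cdot,\varphi)-a_\nu(\varphi)$,
$\varphi\in C_c^\infty(\Omega';\R^2)$, which are continuous on $H$ and affine in $\nu$. With
\eqref{data}, this gives $\F(U;G)\le\liminf\F_\e(U_\e;G)$. In particular $D\ge0$.

\emph{Step 2: convergence of minimizers.} Let $\mathcal Z$ be the space of finite sums
$\sum z_i(y)\varphi_i$, with $\varphi_i\in C_c^\infty(\Omega';\R^2)$ and $z_i\in H^1(\R)$
compactly supported in $\R\setminus F$. This space is dense in the domain of
$\F(\cdot\,;0)$. Indeed, one projects onto finitely many eigenfields of $A_{\nu_*}$, replaces
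each coefficient $z$ by $(|z|-\eta)_+\sgn z$, and approximates the eigenfields in $V$. For
$Z\in\mathcal Z$ and $U_\e$ as in Step 1,
\[
\F_\e(Z;0)\to\F(Z;0),\qquad\F_\e\big((U_\e;G),(Z;0)\big)\to\F\big((U;G),(Z;0)\big).
\]
Thus $\F_\e(\cdot\,;0)$ $\Gamma$-converges to $\F(\cdot\,;0)$. Passing to the limit in the
Euler equation, we also see that the minimizer $U^G_\e$ of $\F_\e(\cdot\,;G)$ converges to
the minimizer $U^G$ of $\F(\cdot\,;G)$. Now
\[
\F_\e(U;G)=M_\e(G)+\F_\e(U-U_\e^G;0),
\]
and the same identity holds for $\F$. The $\Gamma$-convergence follows. If $U$ has compact
support in $O$, multiply a recovery sequence by $\theta\in C_c^\infty(O;[0,1])$ equal to $1$
near $\supp U\cup\supp G$. The error $\dot\theta U_\e$ tends to $0$ uniformly.

\emph{Step 3: locality.} Let $\theta\in C_c^\infty(\R)$ and
$\sigma^G_\e=\dot U^G_\e+\xi_\e G$. By the Euler equation of $U_\e^G$,
\[
M_\e(G,\theta G')=\F_\e\big((U^G_\e;G),(\theta U_\e^{G'};\theta G')\big).
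\]
Exchanging $G$ and $G'$ and subtracting, we obtain
\[
M_\e(G,\theta G')-M_\e(\theta G,G')
=\int\dot\theta\big(\la\sigma^G_\e,U^{G'}_\e\ra-\la U^G_\e,\sigma^{G'}_\e\ra\big)dy .
\]
The same identity holds for $\F$, and the right side converges by Steps 1 and 2. Therefore
$D(G,\theta G')=D(\theta G,G')$, and this extends to continuous $\theta$.

It follows that, for $\varphi,\varphi'\in V$, there is a Radon measure $D_{\varphi,\varphi'}$
on $O$ with $D(\theta\varphi,\theta'\varphi')=\int\theta\theta'dD_{\varphi,\varphi'}$, and
that $D_{\varphi,\varphi}\ge0$. Suppose that the $\theta_i$ have disjoint supports in $B$,
that $|\theta_i|\le1$ and that $\|\varphi_i\|_V\le1$. Then
$\sum\int\theta_i^2dD_{\varphi_i,\varphi_i}=D(\sum\theta_i\varphi_i)\le C_B$. So the least
upper bound $\gamma$ of the measures $D_{\varphi,\varphi}$, $\|\varphi\|_V\le1$, is a Radon
measure. Taking Radon--Nikod\'ym derivatives on a countable dense rational subspace of $V$
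defines the forms $d_y$. Formula \eqref{D} holds for finite sums $\sum\theta_i\varphi_i$, and
for all $G$ by density.

\emph{Step 4: support.} Let $G$ be compactly supported in an open interval
$J\subset\R\setminus F$, and let $\theta\in C_c^\infty(J)$ equal $1$ on $\supp G$. The fields
$U_\e=-\theta\int_{-\infty}^y\xi_\e G$ converge uniformly in $V$ to some $U$, and
$\F_\e(U_\e;G)\to\F(U;G)$. So $D(G)=0$, and $\gamma$ is carried by $F$.
\end{proof}

The same proof applies when $V=H=\R$ and each form $a_\nu$ is replaced by $s\chi^2$, with
$s>0$. For $\theta\in C_c(O)$ it concerns
\begin{equation}\label{Ms}
M_\e(\theta,s):=\min_{\chi\in H^1_0(I_\e)}\int s(\xi_\e^2+1)\chi^2+(\dot\chi+\xi_\e\theta)^2\,dy .
\end{equation}
It yields Radon measures $D_s$ on $O$, carried by $F$, such that
$M_\e(\theta,s)\to M(\theta,s)+\int\theta^2dD_s$. Here $M(\theta,s)$ is the minimum of the
scalar analogue of $\F$. One subsequence serves for all $s$, because $M_\e(\theta,s)$
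increases with $s$ and $M_\e(\theta,s)/s$ decreases. The next lemma computes $D_s$.

\begin{lemma}\label{ltest}
Let $J\subset O$ be an open interval. Let $\psi_\e\in H^1_{loc}(J)$ tend to $0$ locally
uniformly, and let $\big(s\xi_\e^2\psi_\e^2+(\dot\psi_\e+\xi_\e)^2\big)dy$ converge vaguely
to a Radon measure $\mathfrak e$. Then $\xi^2dy+D_s\le\mathfrak e$ on $J$. Equality holds if
there are $\sigma_\e\in H^1_{loc}(J)$ with
\begin{equation}\label{equil}
\sigma_\e-(\dot\psi_\e+\xi_\e)\to0,\qquad\dot\sigma_\e/\xi_\e-s\xi_\e\psi_\e\to0
\qquad\text{in }L^2_{loc}(J).
\end{equation}
\end{lemma}

\begin{proof}
For $\theta\in C_c^\infty(J)$, the $\Gamma$-limit at $\chi=0$ of the functional in \eqref{Ms}
is $\int\theta^2(\xi^2dy+dD_s)$. The energy of $\theta\psi_\e$ tends to
$\int\theta^2d\mathfrak e$, which gives the inequality. Let $\theta\psi_\e+Z_\e\to0$ be another
sequence of bounded energy. Under \eqref{equil}, the cross term between $\theta\psi_\e$ and
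$Z_\e$ is
\[
\int\theta(\dot\sigma_\e Z_\e+\sigma_\e\dot Z_\e)+o(1)=-\int\dot\theta\sigma_\e Z_\e+o(1)\to0 .
\]
So $\theta\psi_\e$ is a recovery sequence.
\end{proof}

\section{Proofs of the theorems}\label{sproof}

\subsection{Proof of Theorem \ref{th1}}

We take $D$ from Proposition \ref{pcell}.

\emph{Lower bound.} Let $u_\e\rightharpoonup u$ in $\HH$. Passing to a subsequence, we may
assume that $\E_\e(u_\e)$ has a finite limit $\Upsilon$. Put $v_\e=S_\delta u_\e=(U_\e,W_\e)$
and $v=S_\delta u=(U,W)$. By Corollary \ref{cor}, $v_\e\to v$ locally uniformly in every
$H^k$. As in Step 1 above, $U=0$ on $F$.

We claim that $v=0$ on $K$. Suppose that $y_0\in K$ and $\varphi:=\nabla W(y_0)\ne0$. On a
small interval $J\ni y_0$, and for small $\e$, we have $\la\nabla W_\e,\varphi\ra\ge c>0$. In
particular $\bar J\subset I_\e$. Lemma \ref{lscalar}(ii), with $z_\e=\la U_\e,\varphi\ra$,
shows that $\beta_\e(J)$ is bounded, a contradiction. Letting $\delta\to0$, we note for later
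use that
\begin{equation}\label{vanish}
u=0\quad\text{on }K .
\end{equation}

By Lemma \ref{lnorm}(i), $\|v(\cdot)\|\in H^1(\R)$. Hence $B=\{\|v\|\ge\eta^2/2\}$ is a compact
subset of $O$. Choose $R$ with $B\subset(-R,R)$, and set
\[
\tilde v_\e=\mathbf 1_{(-R,R)}\Theta_\eta(\|v_\e\|)v_\e,\qquad
u^{\delta,\eta}=\Theta_\eta(\|v\|)v .
\]
For small $\e$ the fields $\tilde v_\e$ are supported in $B$, and they converge to
$u^{\delta,\eta}$ uniformly in every $H^k$. By Lemmas \ref{lnorm} and \ref{lsmooth},
$\limsup\E_\e(\tilde v_\e)\le(1+C\delta)(1+C/|\log\eta|)\Upsilon$.

We now write $(U_\e,W_\e)$ and $(U,W)$ for the components of $\tilde v_\e$ and
$u^{\delta,\eta}$. Let $Z_\e=R_\e(\nabla W-\nabla W_\e)$. By Lemma \ref{lscalar}(i),
$Z_\e\to0$ uniformly and
$\F_\e(U_\e+Z_\e;\nabla W)=\F_\e(U_\e;\nabla W_\e)+o(1)$. Proposition \ref{pcell} gives
\[
\liminf\F_\e(U_\e;\nabla W_\e)\ge\F(U;\nabla W)+D(\nabla W).
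\]
The auxiliary term $\int a_{\nu_*}(U_\e)dy$ converges and can be subtracted. The normal strain
$E_\e=\dot W_\e+\nu_\e\xi_\e\dv U_\e$ converges weakly in $L^2$ to $E=\dot W+\zeta\dv U$, and
\[
\int q_\e\|E_\e\|^2\ge\int2q\la E_\e,E\ra-\frac{q^2}{q_\e}\|E\|^2\longrightarrow\int q\|E\|^2 .
\]
Thus $u^{\delta,\eta}\in\C$ and
\begin{equation}\label{LB}
\E_0(u^{\delta,\eta})\le(1+C\delta)(1+C/|\log\eta|)\Upsilon .
\end{equation}
Let $\eta\to0$ and then $\delta\to0$. Since $u^{\delta,\eta}\to u$ in $\HH$, we obtain
$\bar\E_0(u)\le\Upsilon$, where $\bar\E_0$ is the lower semicontinuous envelope of $\E_0$.

If $u\in\C$, then $u^{\delta,\eta}\to u$ uniformly in $H^2$, with supports in a fixed compact
set. For this convergence $D(\nabla W)$ is continuous and the other terms of \eqref{E0} are
lower semicontinuous. So in that case $\E_0(u)\le\Upsilon$.

\emph{Upper bound.} Let $u=(U,W)\in\C$ and $(U^\delta,W^\delta)=S_\delta u$. Take a recovery
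sequence $U_\e$ for $\F_\e(\cdot\,;\nabla W)$ at $U$, supported in a fixed compact subset of
$O$. Then $U^\delta_\e:=S_\delta U_\e\to U^\delta$ uniformly in every $H^k$, and
\begin{equation}\label{UB}
\limsup\F_\e(U_\e^\delta;\nabla W^\delta)\le(1+C\delta)\big(\F(U;\nabla W)+D(\nabla W)\big).
\end{equation}
Since $\zeta^2dy\le m$ off $F$ and $U=0$ on $F$, we have $\zeta\|U\|_V\in L^2$, hence
$\dot W\in L^2$. So $E^\delta:=\dot W^\delta+\zeta\dv U^\delta$ belongs to $L^2(\R;H^k)$ for all
$k$, and it tends to $E=\dot W+\zeta\dv U$ in $L^2$ as $\delta\to0$.

Let $\theta\in C_c^\infty(O)$ equal $1$ near the supports of $u$ and of the $U_\e$. Set
\[
W_\e:=\theta\int_{-\infty}^y\Big(\frac q{q_\e}E^\delta-\nu_\e\xi_\e\dv U_\e^\delta\Big)dy',\qquad
Z_\e:=R_\e(\nabla W_\e-\nabla W^\delta),
\]
and $u_\e:=(U^\delta_\e+Z_\e,W_\e)$. By \eqref{data}, and because $\zeta$ has no atoms, the
integral converges to $W^\delta$ uniformly in every $H^k$. By Lemma \ref{lscalar}(i),
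$Z_\e\to0$ uniformly and $\F_\e(Z_\e;\nabla W_\e-\nabla W^\delta)\to0$. Hence
$u_\e\to S_\delta u$ in $\HH$, and $\F_\e(U_\e^\delta+Z_\e;\nabla W_\e)$ satisfies the bound
\eqref{UB}. The normal strain of $u_\e$ is
\[
\frac q{q_\e}E^\delta+\dot\theta\int_{-\infty}^y(\cdots)\,dy'+\nu_\e\xi_\e\dv Z_\e ,
\]
and the last two terms tend to $0$ in $L^2$. So the normal energy tends to
$\int q\|E^\delta\|^2$. We subtract the auxiliary term and let $\delta\to0$ along a diagonal.
This gives a sequence converging strongly to $u$ whose energies have upper limit at most
$\E_0(u)$.

A second diagonal argument gives recovery sequences for $\bar\E_0$ at every $u\in\HH$. Hence
$\E_\e$ Mosco-converges to $\bar\E_0$. The last paragraph of the lower bound shows that
$\bar\E_0=\E_0$ on $\C$. \qed

\subsection{Proof of Theorem \ref{th2}(i)}

\emph{Step 1: reduction to a constant ratio.} Let $\F_\e^*,\F^*,D^*$ be associated with the
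laminates $(I_\e,\xi_\e,\nu_*)$. Suppose that $U_\e\to U$ uniformly in $V$, with supports in a
fixed compact set and bounded energy. Then
\[
(\F_\e-\F_\e^*)(U_\e;G)=2\int(\nu_\e-\nu_*)\xi_\e^2\|\dv U_\e\|^2dy\to(\F-\F^*)(U;G).
\]
Indeed, by \eqref{Hnu} the contribution of $\Sigma_\e$ tends to $0$, the coefficient is bounded
elsewhere, and $U=0$ on $F$.

Given $G$, choose $U$ with compact support in $O$ and $\F(U;G)<\infty$. Apply the above to
$(S_\delta U_\e;S_\delta G)$, where $U_\e$ is a compactly supported recovery sequence for
$\F_\e$. Proposition \ref{pcell} for $\F_\e^*$ and Lemma \ref{lsmooth} give
\[
\F(S_\delta U;S_\delta G)+D^*(S_\delta G)\le(1+C\delta)\big(\F(U;G)+D(G)\big).
\]
Letting $\delta\to0$, we get $D^*\le D$. The symmetric argument gives $D=D^*$.

\emph{Step 2: diagonalization.} Let $(\varphi_i)$ be an orthonormal basis of $H$ with
$A\varphi_i=s_i\varphi_i$. The functionals $\F_\e^*$ and $\F^*$ decouple in this basis, so
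\begin{equation}\label{diag}
D\Big(\sum\theta_i\varphi_i\Big)=\sum\int\theta_i^2\,dD_{s_i}.
\end{equation}

\emph{Step 3: dependence on $s$.} For $\theta\in C_c(O)$ and $\psi\in L^2(\R)$, let
\[
\phi_\e(s):=\min_{\chi\in H^1_0(I_\e)}\int_\R s(\xi_\e^2+1)\chi^2+(\dot\chi+\xi_\e\theta-\psi)^2dy .
\]
Let $T$ be the closed operator $d/dy$, with domain $H^1_0(I_\e)$, from
$L^2(I_\e,(\xi_\e^2+1)dy)$ to $L^2(\R)$. With $f_\e=\xi_\e\theta-\psi$, we have
$\phi_\e(s)=(s(s+TT^*)^{-1}f_\e,f_\e)_{L^2(\R)}$. By the spectral theorem, $\phi_\e$ is a
complete Bernstein function. The terms containing $\psi$ are a continuous perturbation of
\eqref{Ms}, so
\[
\phi_\e(s)\to\int\theta^2dD_s+\min_{\chi=0\text{ on }F}
\Big(\int s\chi^2d(m+dy)+\int(\dot\chi+\xi\theta-\psi)^2dy\Big).
\]
Let $\chi$ be the minimizer for $\psi=0$ and $s=1$, and let $\chi_\eta$ be its truncation to
$[-\eta,\eta]$. The function $\chi-\chi_\eta$ has compact support off $F$, where
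$\xi\theta\in L^2_{loc}$, so it belongs to $H^1(\R)$. We may therefore take
$\psi=\dot\chi_\eta+\xi\theta$. The last minimum is then at most
$s\int\chi_\eta^2d(m+dy)$, which tends to $0$ with $\eta$.

So $s\mapsto\int\theta^2dD_s$ is a pointwise limit of complete Bernstein functions, and hence is
one. Its representing measure is unique, thus additive in $\theta^2$. This defines a Radon
measure $\Pi$ with $\int\theta^2dD_s=\int\theta^2\Phi_\tau(s)\,d\Pi$. Its first marginal is
$D_1$, which is carried by $F$. Formula \eqref{DPi} follows from \eqref{diag} by density, since
$\Phi_\tau(s)\le\max(1,s)$. Admissibility follows from Lemma \ref{lscalar}(iii). \qed

\subsection{Proof of Theorem \ref{th3}}

We first show that $\s\mapsto v^R_\s(0)$ is weakly continuous. Since genuine media are dense in
$\mathfrak S$, it is enough to consider genuine media $\s_j\to\s$.

By Corollary \ref{cor}, recovery sequences converge locally uniformly. So fields of finite
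limit energy are continuous. By \eqref{vanish} they vanish on $K$, which contains the jumps of
$X$ by Lemma \ref{lscalar}(iii). If $v$ vanishes for $|y|\ge R$, we can replace its recovery
sequence $v_j$ by $\mathbf 1_{(-R,R)}\Theta_\eta(\|v_j\|)v_j$, with $\eta\to0$ slowly. By Lemma
\ref{lnorm}(iii), this is a uniformly convergent recovery sequence that vanishes for
$|y|\ge R$. On such fields $\sup\|v\|^2\le CR\,\E(v)$, both before and after the limit. Hence
\eqref{loc} has a unique minimizer, and the energies of the $v^R_{\s_j}$ are bounded.

Let $v_j$ vanish for $|y|\ge R$, have bounded energy, and converge weakly to $v$. By Corollary
\ref{cor}, $\liminf\int\|v_j\|^2d\varrho_j\ge\int\|v\|^2d\varrho$, with convergence for recovery
sequences. If $y_j\to y$, then
\[
\la h(\cdot,X_j(y_j)),v_j(y_j)\ra\to\la h(\cdot,X(y)),v(y)\ra .
\]
Indeed, either $X$ is continuous at $y$, and then $X_j(y_j)\to X(y)$ by monotonicity, or
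$v(y)=0$, and then we use the compactness of $\{h(\cdot,x_3)\}$ in $L^2(\Omega')$. So the load
terms converge. The functionals \eqref{loc} therefore $\Gamma$-converge, and
\begin{equation}\label{cont}
v^R_{\s_j}(y)\rightharpoonup v^R_\s(y)\quad\text{uniformly in }y .
\end{equation}

Tightness follows from \eqref{loc2}, applied with $R=i$ and $M=M_0\,i2^i$ for $i\ge1$. We have
$p^4\int\rho_\e|v_\e|^2\le\int\rho_\e|h|^2$. With \eqref{loc1}, this shows that $v^R_\s(0)$ is
bounded in $L^2(P_\e)$, and that
\[
\int\|v^R_\s(0)-v_\s^{R'}(0)\|^2dP_\e\le CR^{-2\alpha}\qquad(R'\ge R).
\]
The integrand is lower semicontinuous, so the same bound holds for $P$. This defines
$v_\s[h,p]$. By \eqref{loc1} again,
\[
\int_\Omega w_\e v_\e\cdot\varphi\,dx=\int\la v^R_\s(0),\varphi(\cdot,x_3)\ra\,dP_\e+O(R^{-\alpha}).
\]
The integrand on the right is continuous and bounded in $L^2(P_\e)$. So we can let $\e\to0$, and
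then $R\to\infty$.

Finally, the norm of $u_\e(t)$ in $L^2(\rho_\e dx)$ is at most $C(1+t^2)$, and
$\hat u_\e(p)=v_\e$ for $h=\hat f(p)+pu^0+u^1$. Hence $w_\e u_\e$ is weakly* relatively compact,
and every cluster point has the Laplace transform \eqref{eff}. \qed

\subsection{Proofs of Theorems \ref{th4} and \ref{th5}}

We use the scale $\ell=1$ for Theorem \ref{th4} and $\ell=1/h_\e$ for Theorem \ref{th5}. In the
interlayers $\xi_\e=\ell\mu_{0\e}$, which equals $\mu$ in the first case and $h_\e$ in the
second. So \eqref{Hnu} holds, with $\Sigma_\e$ the union of the layers. In every bounded
interval the Lebesgue measure of $\Sigma_\e$ is $O(\mu_{0\e}/\mu_{1\e})$, and tends to $0$. Each
layer contributes $\ell\e k_\e$ to $m_\e$, which identifies $F$.

Let $b_\e=\ell\e\kappa_\e\sum_j\delta_{y_j}$, where $y_j$ is the coordinate of the $j$-th center.
The function $\beta_\e$ is superadditive, and on one layer it equals
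$\ell\mu_{1\e}(r_\e-2\tanh(r_\e/2))\ge c\,\ell\e\kappa_\e$. Conversely, let $\psi_\e$ be the
continuous function equal to $\omega^j_\e-x_3$ on the $j$-th layer, affine on the interlayers,
and constant beyond the extreme layers. Then $\dot\psi_\e+\xi_\e$ vanishes in the layers. Between
two centers at distance $d$, it equals $\ell\mu_{0\e}d/(d-r_\e)\le C$. Each layer contributes
$\ell\e\kappa_\e/12$ to $\int\xi_\e^2\psi_\e^2$. Hence, inside the medium, $K$ is the blow-up set
of $(b_\e)$.

\emph{Pure bending.} In Theorem \ref{th4}(i) and in Theorem \ref{th5}, $\dot\psi_\e+\xi_\e$
converges uniformly on the interlayers to the constant $\xi$, which is $\mu$ or $0$. Let
$\sigma_\e=\xi$ on the interlayers and $\dot\sigma_\e=s\xi_\e^2\psi_\e$ on the layers. This
function is continuous, because $\psi_\e$ has zero mean on each layer. A layer contributes at
most $Cr_\e^2\,\ell\e\kappa_\e$ to $\int(\sigma_\e-\xi)^2dy$. So \eqref{equil} holds on $O$, and
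Lemma \ref{ltest} gives $D_s=sb/12$, that is, $\Pi=\frac1{12}b\otimes\delta_\infty$. Recall that
$a(\nabla W)=4\frac{l+1}{l+2}\|\Delta W\|^2$.

\emph{End of the proof of Theorem \ref{th4}.} Take the origin at $0$. The coordinate $y$ converges
uniformly to $\mu^{-1}\int_0^{x_3}(1-\vartheta n)$, which is bi-Lipschitz in $x_3$. Thus
$\xi=\mu/(1-\vartheta n)$, $q=(\lambda+2\mu)/\mu$, and $\varrho$ is the image of
$\bar\rho\,dx_3$. Since $\mu_{1\e}\to\infty$, we have $\vartheta n=0$ off $F$. There the layers
contribute only $m_1$, and $\zeta=\xi\lambda/(\lambda+2\mu)$. On $F$ we have $U=0$. So \eqref{E0}
becomes \eqref{E4}. By \eqref{cont} with $R$ large, $\hat u_\e(p)$ converges weakly to the Laplace
transform of the solution of the limit wave equation. As $u_\e$ is bounded in
$L^\infty(0,T;L^2)$ with polynomial growth in $T$, the convergence follows.

In case (ii), $k=\infty$, $F=\R$ and $O=(0,L)$. Given a stationary sequence $z$, let $\psi_\e$ now
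equal $\e z_j+\e\omega_j-x_3$ on the $j$-th layer and be affine on the interlayers. Almost surely
$z_j/j\to0$, so $\psi_\e\to0$ uniformly. Up to the negligible membrane term of the interlayers, the
energy in Lemma \ref{ltest} of the $j$-th layer and of the next interlayer is
\[
\e\Big(\frac{s\kappa_\e}{12}+s\kappa_\e\frac{\e^2}{r_\e^2}z_j^2
+\mu\frac{(z_{j+1}-z_j+d_j)^2}{d_j-r_\e/\e}\Big).
\]
Birkhoff's theorem and Lemma \ref{ltest} give $D_s\le\phi(s)\,dx_3$, with $\phi$ as in
\eqref{phi}. Here it suffices to use rational $s$ and countably many $z$.

If $\kappa>0$, the infimum is attained. At the minimum, the stresses
$\sigma_j=\mu(z_{j+1}-z_j+d_j)/(d_j-\vartheta)$ are square integrable and satisfy
$\sigma_j-\sigma_{j-1}=s\kappa\vartheta^{-2}z_j$. Set $\sigma_\e=\sigma_j$ on the $j$-th
interlayer. On the layers set $\dot\sigma_\e=c_\e s\xi_\e^2\psi_\e$, where
$c_\e=\kappa/(\vartheta^2\e r_\e\mu_{1\e})\to1$. By the Euler equation just written, $\sigma_\e$
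is continuous. The integral of $\sigma_\e^2$ over the layers is $O(1/\mu_{1\e})$ by Birkhoff's
theorem. So \eqref{equil} holds and $D_s=\phi(s)\,dx_3$.

If $\kappa=0$, project $d_0$ onto the closure of the differences $z_0-z_1$ in the $L^2$ space with
weight $1/(d_0-\vartheta)$. The resulting stress is orthogonal to all differences, hence constant
by ergodicity. Taking expectations shows that it equals $\mu/(1-\vartheta n)$. So $\phi=0$, and
$0\le D_s\le0$. In both cases the limit does not depend on the subsequence. \qed

\emph{End of the proof of Theorem \ref{th5}.} With $\ell=1/h_\e$ we have $\varrho\ge c\,dy$ on
$I$, and $\varrho(J)\le C$ for all unit intervals $J$, because $\e=O(h_\e)$. By \eqref{g}, $g_\e$
is comparable to $1/h_\e$. A bounded interval of $y$ has thickness $O(h_\e)$, so $X\equiv x_3$ and
$\xi=\zeta=0$ in the limit. Also $q=l_0+2$, the interlayers do not contribute to $m$, and
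$\varrho=\rho\,dy+\bar\rho_1N$. Together with the value of $\Pi$ found above, this gives
\eqref{E5}.

In case (i), the points of $\Gamma_\e$ are uniformly separated, so the configurations range over a
compact set. If $\Gamma_\e(x_3^\e)\to\Gamma$, then $N=\mu_0^{-1/2}\sum_{z\in\Gamma}\delta_{z/\sqrt{\mu_0}}$,
$m=kN$ and $b=\kappa N$. An infinite coefficient means that $F$ or $K$ is the support of $N$. So
the limit of $\s_\e(x_3^\e)$ is a function of $(x_3,\Gamma)$. Since $Q$ does not charge
$\{x_3\in\{0,L\}\}$, the measure $P$ is the image of $Q$ under this function. The Euler equation
of \eqref{loc} is the Laplace transform of \eqref{chain}.

In case (ii), \eqref{aver} and the continuity of translations in $L^1$ show that $N_\e(x_3)$
converges to $N=\frac{n(x_3)}{1-\vartheta n(x_3)}dy$, in measure with respect to $x_3$. Then
$m=kN$ and $b=\kappa N$, and \eqref{loc} has constant coefficients. We expand $U$ in eigenfields of
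$A$ and $W$ in eigenfunctions of the clamped $\Delta^2$. Each component of $v^R$ is that of the
solution independent of $y$, multiplied by $1-\cosh(cy)/\cosh(cR)$ for some $c>0$. So $v_\s$ is
the solution independent of $y$. Multiplying its equations by $1-\vartheta n$ and taking $w_\e=1$
concludes the proof. \qed

\section{Appendix: proof of Theorem \ref{th2}(ii)}

All laminates below have $\nu\equiv\nu_*$.

\emph{Step 1: a sandwich.} Fix $\pi,\tau\in(0,\infty)$. Consider an interval made of a core of
length $\delta$ between two skins of length $\delta^3$. Put
\[
\xi^\delta=\sqrt{(1+\tau)\pi/\delta}\ \text{ in the core},\qquad
\xi^\delta=\sqrt{2/\tau}\,\delta^{-2}\ \text{ in the skins}.
\]
Then $\int\xi^\delta\to0$ and $\int(\xi^\delta)^2\to\infty$. Minimize
$\int s(\xi^\delta)^2\psi^2+(\dot\psi+\xi^\delta)^2$ with free ends, and rescale $y$ by $\delta$ and
$\psi$ by $\sqrt\delta$. The weight of the first term tends to $\frac{2s}\tau(\delta_0+\delta_1)$.
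The source is $\sqrt{(1+\tau)\pi}$ in the core, and its integral over the skins is
$O(\sqrt\delta)$. So the minimizer is $O(\sqrt\delta)$ in the original variables, and the minimum
tends to
\[
\min_{z_0,z_1}\Big(\frac{2s}\tau(z_0^2+z_1^2)+\big(z_1-z_0+\sqrt{(1+\tau)\pi}\big)^2\Big)
=\pi\,\Phi_\tau(s).
\]

\emph{Step 2: finitely many sandwiches.} Let $I$ be a bounded interval, $0\le\xi\in L^2(I)$, and
let $m\ge\xi^2dy$ be a finite measure on $I$. Let $\Pi=\sum\pi_i\delta_{(y_i,\tau_i)}$ be a finite
sum, with distinct $y_i\in I$ and $\pi_i,\tau_i\in(0,\infty)$. Assume that $\xi$ and $m$ vanish
near the $y_i$. We claim that these data are attained, with $K=\R\setminus I$ and
$F=K\cup\{y_i\}$.

Approximate $\xi$ in $L^2$ by bounded positive functions. Add thin spikes that tend weakly to $0$
in $L^2$ and whose squares tend to $m-\xi^2dy$. Near each $y_i$ take the value $\delta$, except on
a sandwich with parameters $(\pi_i,\tau_i)$ placed at $y_i$. Near $y_i$ we apply Lemma \ref{ltest},
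with the minimizer of Step 1 extended by constants and its stress extended by $0$. It shows that
$y_i\in O$ and $D_s(\{y_i\})=\pi_i\Phi_{\tau_i}(s)$. Since $D_s$ is carried by $F$, the claim
follows.

\emph{Step 3: approximation of general data.} Let $(K,F,\xi,m,\Pi)$ be admissible, with $\chi$ as
in \eqref{star}. Choose increasing compact sets $O_j\subset O\cap(-j,j)$ whose interiors exhaust
$O$. Choose open neighborhoods $F_j$ of $F$, of radius tending to $0$, such that $|\chi|<1/j$ on
$O_j\cap F_j$. Choose finite sums $\Pi_j$ as in Step 2, whose sets $Y_j$ of points $y_i$ lie in
$F_j\cap(-j,j)$, so that
\begin{itemize}
\item $\operatorname{dist}(y,Y_j)\to0$ for every $y\in F$;
\item $\Pi_j\to\Pi$ vaguely on $O\times[0,\infty]$;
\item $\Pi_j(J\times[0,\infty])\to\infty$ for every open interval $J$ meeting $K$.
\end{itemize}
Let $N_j\subset F_j$ be an open neighborhood of $Y_j$ of measure at most $1/j$. On $(-j,j)$ define
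\begin{gather*}
E_j=O_j\cap\big(\{|\chi|>1/j\}\cup\{\chi=0\}\big)\setminus N_j,\qquad\xi_j=\xi\,\mathbf 1_{E_j},\\
m_j=m\ \text{ off }F_j,\qquad m_j=\xi_j^2dy\ \text{ on }F_j .
\end{gather*}
We have $\xi=\dot\chi+\xi$ a.e. on $\{\chi=0\}$, and $\xi^2dy\le m$ off $F$. Hence
$\xi_j\in L^2$, and Step 2 applies to $(\xi_j,m_j,\Pi_j)$. Along the corresponding sequence of
laminates, the minima \eqref{Ms} tend to
\[
M^j(\theta,s)+\int\theta^2\Phi_\tau(s)\,d\Pi_j .
\]
Here $M^j(\theta,s)$ is the minimum of $\int sz^2d(m_j+dy)+\int(\dot z+\xi_j\theta)^2dy$ over the
functions $z$ vanishing on $Y_j$ and outside $(-j,j)$.

We claim that $M^j(\theta,s)\to M(\theta,s)$ for $\theta\in C_c^\infty(O)$. The lower bound follows
as in Step 1 of Proposition \ref{pcell}, because $\xi_j\to\xi$ in $L^1_{loc}(O)$, $m_j\to m$ off
$F$, and $Y_j$ accumulates at every point of $F$. For the upper bound, let
$\chi_j=(|\chi|-1/j)_+\sgn\chi$. It vanishes on $O_j\cap F_j$, and
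\[
\dot\chi_j+\xi_j=(\dot\chi+\xi)\mathbf 1_{E_j}\to\dot\chi+\xi\quad\text{in }L^2_{loc}(O).
\]
Let $Z\in H^1(\R)$ have compact support off $F$. For large $j$, $\theta\chi_j+Z$ is admissible for
$M^j$, and by dominated convergence its energy tends to that of $\theta\chi+Z$. By the density
statement in Step 2 of Proposition \ref{pcell}, the infimum of the latter over $Z$ is
$M(\theta,s)$. This proves the claim.

\emph{Step 4: a diagonal sequence.} For each $j$, select one laminate far along the sequence given
by Step 2. By a diagonal choice over countable dense families of test functions and rational $s$,
we can ensure the following for the selected laminates.
\begin{itemize}
\item Their thickness is bounded, their coefficients tend to $\xi$ vaguely on $O$, and the squares
of these coefficients tend to $m$ off $F$ and blow up on $F$.
\item Their minima \eqref{Ms} tend to $M(\theta,s)+\int\theta^2\Phi_\tau(s)\,d\Pi$ when $\theta$ is
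supported in $O$.
\item These minima tend to $+\infty$ when $\theta$ does not vanish identically on $K$.
\end{itemize}
By Lemma \ref{lscalar}(i) and (ii), the blow-up set of $\beta$ for this sequence is exactly $K$.
Therefore $\int\theta^2dD_s=\int\theta^2\Phi_\tau(s)\,d\Pi$ for all $s$. By uniqueness of the
representing measure, the sequence has the limit data $(K,F,\xi,m,\Pi)$. \qed

\end{document}
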